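# A short proof of the quasimode bounds for Schrödinger operators with critically singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blair, Sire and Sogge extended Sogge's $L^p$ bounds for spectral clusters to $-\Delta_g+V$, where $V$ is critically singular. We deduce their theorems from the case $V=0$ by one elementary argument, valid in all dimensions $n\ge2$. The obstacle to such a deduction is a logarithmic loss in the free resolvent. We remove it by copying radial Euclidean functions onto the manifold and estimating the error in $L^2$.

## 1. Introduction

### The theorem

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$. Put
$$
p_c=\frac{2(n+1)}{n-1},\qquad q=\frac{2n}{n-2}\quad(q=\infty\text{ if }n=2),
$$
$$
\sigma(p)=\max\Big\{n\Big(\frac12-\frac1p\Big)-\frac12,\ \frac{n-1}2\Big(\frac12-\frac1p\Big)\Big\}.
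$$
The first entry is the maximum when $p\ge p_c$. (The "min" in formula (1.3) of the arXiv version of [BSS] is a misprint for "max".)

Let $\omega(r)=r^{2-n}$ for $n\ge3$, and $\omega(r)=|\log r|$ for $n=2$. The Kato class $\mathcal K$ consists of the $V$ for which
$$
\lim_{\delta\to0}\ \sup_x\int_{d_g(x,y)<\delta}\omega(d_g(x,y))\,|V(y)|\,dy=0 .
$$
The operator $H_V=-\Delta_g+V$ is defined by its quadratic form on $H^1(M)$; see §4.

**Theorem.** *Let $V\in L^{n/2}(M)$ be real and let $2\le p\le\infty$. If $n=2$ or $p=\infty$, assume also that $V\in\mathcal K$. The following estimates hold with constants independent of $\lambda\ge1$, $\mu\ge0$ and $u\in\operatorname{Dom}(H_V)$.*

*(a) If $n\le3$, or $n=4$ and $p<\infty$, or $n\ge5$ and $p\le\frac{2n}{n-4}$, then*
$$
\|u\|_{L^p}\le C\lambda^{\sigma(p)-1}\big\|(H_V-(\lambda+i)^2)u\big\|_{L^2}.\tag{1}
$$

*Now normalize $H_V\ge0$, as in [BSS], and let $P_V=\sqrt{H_V}$. With no further restriction on $p$:*

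*(b) $\|\mathbf 1_{[\mu,\mu+1]}(P_V)\|_{L^2\to L^p}\le C(1+\mu)^{\sigma(p)}$.*

*(c) For every $N>n/2$,*
$$
\|u\|_{L^p}\le C\lambda^{\sigma(p)-1}\big\|(H_V-(\lambda+i)^2)u\big\|_{L^2}+C_N\lambda^{\frac n2-N}\big\|(1+H_V)^{N/2}\mathbf 1_{[2\lambda,\infty)}(P_V)u\big\|_{L^2}.
$$

This contains both main theorems of [BSS]. Parts (a) and (c) give their Theorem 1.3. Part (a) also gives their Theorem 1.1, because for $n\ge4$ we have $V\in L^2$ and hence $C^\infty(M)\subset\operatorname{Dom}(H_V)$. Part (b) gives their Corollary 1.4.

### Previous proofs

The case $V=0$ is due to Sogge [So]. To add a potential in $L^{n/2}$, one wants a bound for the free resolvent from $L^{q'}$ to $L^q$ that is uniform in $\lambda$. Summing Sogge's bounds gives only $O(\log\lambda)$, which a general $V\in L^{n/2}$ cannot absorb. See [DKS] and the discussion in [C]. Three approaches are known.

* **Blair, Sire and Sogge [BSS]** use the Hadamard parametrix to high order, the oscillatory integral theorems of Hörmander and Stein, and off-diagonal uniform Sobolev bounds for the parametrix. They treat $n=2$, $n=3$ and $n\ge4$ separately. For large $p$ they use Sturm's Gaussian bounds for $e^{-tH_V}$.
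* **Blair, Huang, Sire and Sogge [BHSS]** prove (a) for $n\ge3$ and finite $p$ without the Kato condition. They quote the uniform Sobolev inequalities of [DKS], [BSSY] and [SY], whose proofs combine a parametrix with stationary phase or Carleson–Sjölin estimates. Dimension two and larger exponents need separate arguments.
* **Cuenin [C]** avoids parametrices and uses Sogge's theorem as a black box. He localizes in phase space, passes to a first-order pseudodifferential evolution equation, and applies the Christ–Kiselev lemma. See also Stefanescu [Sf]. This method allows rough metrics, but the resulting estimates cover only finite $p\le q$.

### What is new

The contribution is the proof. Its new step is Lemma 1, which removes the logarithm using the Laplacian in polar coordinates, Duhamel's formula and Plancherel's theorem. We use no parametrix expansion, pseudodifferential calculus, Christ–Kiselev lemma or heat kernel of $H_V$. No resolvent estimate and no lemma of [BSS] is quoted.

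The proof also needs the Kato condition only if $n=2$ or $p=\infty$. So for $n\ge3$ the eigenfunction bounds hold for every $V\in L^{n/2}$ and every finite $p$, as suggested in [BSS, §1]. For $p>\frac{2n}{n-4}$, [BHSS] assumes that the negative part of $V$ lies in $\mathcal K$.

Several ideas are borrowed. Interpolating an $L^2$-based bound with a kernel bound, scale by scale, goes back to Tomas and is used for resolvents in [BSSY]. Copying radial functions onto $M$ is the starting point of Hadamard's construction, but we solve no transport equation. Absorbing a small part of $V$ is as in [BSS, BHSS]. Lemma 3 is a form of standard facts about singular potentials; compare [Si].

### What is quoted

Besides the Riesz–Thorin theorem, the Hardy–Littlewood–Sobolev inequality and the KLMN theorem [RS, Theorem X.17], we use three classical facts. None involves a potential.

**(F1)** Sogge's theorem [So]: for $p_c\le p\le\infty$ and $k\ge0$,
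$$\|\mathbf 1_{[k,k+1)}(\sqrt{-\Delta_g})\|_{L^2\to L^p}\le C(1+k)^{\sigma(p)}.$$

**(F2)** The heat semigroup is a contraction on each $L^a(M)$, and for all $\tau>0$ its kernel satisfies [LY]
$$0\le e^{\tau\Delta_g}(x,y)\le C(1+\tau^{-n/2})\,e^{-c\,d_g(x,y)^2/\tau}.$$

**(F3)** The function $S(v)=\int_{S^{n-1}}e^{iv\cdot\xi}\,d\xi$ on $\mathbb R^n$ satisfies [St, Ch. VIII]
$$|S(v)|+|\nabla S(v)|\le C\langle v\rangle^{-(n-1)/2},\qquad \langle v\rangle=1+|v|.$$

## 2. Rescaling

Put $h=1/\lambda\in(0,1]$ and replace $g$ by $h^{-2}g$. The new distance is $\rho=d_g/h$ and the new measure is $h^{-n}dx$. We write $\|\cdot\|_a$ and $\|\cdot\|_{a\to b}$ for norms in the new measure, and keep $\|\cdot\|_{L^a}$ for the old one. Constants in $\lesssim$ never depend on $h$, or on the parameters $t$ and $y$ below. Set
$$
L=-h^2\Delta_g,\qquad G=(L+1)^{-1},\qquad R_t=(L-1-it)^{-1}\quad(h\le t\le1).
$$
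These operators act on distributions through the eigenfunction expansion.

**Bounds for $G$.** By (F2), the kernel of $e^{-sL}$ in the new measure is at most $C(1+s^{-n/2})e^{-c\rho^2/s}$. Interpolation gives
$$\|e^{-sL}\|_{a\to b}\lesssim1+s^{-\frac n2(\frac1a-\frac1b)}\qquad(1\le a\le b\le\infty).$$
We insert these bounds in $G=\int_0^\infty e^{-s}e^{-sL}\,ds$. With a new $c>0$, we obtain
$$
0\le G(x,y)\lesssim e^{-c\rho}\cdot\begin{cases}\rho^{2-n},&n\ge3,\\ \log(2+1/\rho),&n=2,\end{cases}\tag{2}
$$
$$
\|G\|_{a\to b}\lesssim1\qquad\text{if }\ 0\le\tfrac1a-\tfrac1b<\tfrac2n.\tag{3}
$$
By (2) and the scale-invariant Hardy–Littlewood–Sobolev inequality, (3) also holds when $\frac1a-\frac1b=\frac2n$ and $1<a<b<\infty$.

**Sogge's theorem restated.** For $p_c\le p\le q$ and $h\le t\le1$,
$$
\|R_t\|_{2\to p}=\|R_t\|_{p'\to2}\lesssim t^{-1/2}.\tag{4}
$$
The equality follows from duality and complex conjugation. For the bound, let $I_k=[hk,hk+h)$. Since $0\le2\sigma(p)\le1$, (F1) rescales to
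$$
\|\mathbf 1_{I_k}(\sqrt L)\|_{2\to p}^2\lesssim h(h+hk)^{2\sigma(p)}\le h(1+hk).
$$
For $\tau\ge0$ we have $|\tau^2-1-it|\gtrsim(1+\tau)(|\tau-1|+t)$. The right side varies by a bounded factor on each $I_k$, because $t\ge h$. Cauchy–Schwarz and orthogonality now give
$$
\|R_t\|_{2\to p}^2\lesssim\sum_{k\ge0}\ \sup_{\tau\in I_k}\frac{h(1+hk)}{|\tau^2-1-it|^2}\lesssim\int_0^\infty\frac{d\tau}{(|\tau-1|+t)^2}\le\frac2t .
$$

## 3. Removing the logarithm

We have $R_h=R_1-i\int_h^1R_t^2\,dt$. Estimate (4) bounds the integrand by $1/t$, which produces the logarithm. The next lemma improves on $1/t$ away from the two ends of $[h,1]$.

**Lemma 1.** *Let $K_t=R_t^2e^{-L}$. For $p_c\le p\le q$ and $h\le t\le1$,*
$$
\|K_t\|_{1\to p}\lesssim\frac1t\Big(t^{1/8}+\frac ht\Big).
$$

*Proof.* Fix $y\in M$ and let $k_y=e^{-L}(\cdot,y)$. By Minkowski's inequality it suffices to bound $\|R_t^2k_y\|_p$.

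**Step 1: the Euclidean model.** Let $\Delta$ be the Laplacian on $\mathbb R^n$, and let $w_s(v)=(4\pi s)^{-n/2}e^{-|v|^2/4s}$. Define the radial Schwartz functions
$$\psi_j=(-\Delta-1-it)^{-j}w_1,\qquad j=0,1,2.$$
Plancherel's theorem gives, for $j=1,2$,
$$
\|\psi_j\|_{H^1(\mathbb R^n)}^2=c\int\frac{(1+|\xi|^2)\,e^{-2|\xi|^2}}{\big||\xi|^2-1-it\big|^{2j}}\,d\xi\lesssim t^{1-2j}.\tag{5}
$$
We claim also that
$$
\|\psi_2\|_{L^p(\mathbb R^n)}\lesssim t^{-7/8}.\tag{6}
$$
In polar coordinates,
$$
\psi_2=c\int_0^\infty\frac{\Phi_s\,ds}{(s-1-it)^2},\qquad \Phi_s(v)=e^{-s}s^{\frac n2-1}S(\sqrt s\,v).
$$
Since $p_c\le6$, we have $(\frac{n-1}2-\frac18)p_c>n$. Hence $\langle v\rangle^{\frac18-\frac{n-1}2}\in L^p$, and $S\in L^p$ by (F3). The norm $\|\Phi_s\|_{L^p}=Ce^{-s}s^{\frac n2-1-\frac n{2p}}$ is integrable on $(0,\infty)$, so the range $|s-1|>\frac12$ contributes $O(1)$.

For $|s-1|\le\frac12$, (F3) gives
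$$
|\Phi_s(v)-\Phi_1(v)|\lesssim\langle v\rangle^{-\frac{n-1}2}\min\{1,|s-1|\langle v\rangle\}\le|s-1|^{\frac18}\langle v\rangle^{\frac18-\frac{n-1}2}.
$$
Also $\big|\int_{1/2}^{3/2}(s-1-it)^{-2}ds\big|\le4$, by direct integration. Writing $\Phi_s=\Phi_1+(\Phi_s-\Phi_1)$, we get
$$
\|\psi_2\|_{L^p}\lesssim1+\int_{\mathbb R}\frac{|s|^{1/8}}{s^2+t^2}\,ds\lesssim t^{-7/8}.
$$

**Step 2: copying radial functions onto $M$.** Let $r_0$ be half the injectivity radius. Fix a radial $\eta\in C_c^\infty(\{|v|<r_0\})$ equal to $1$ near $0$. For a smooth radial $\psi$ on $\mathbb R^n\cong T_yM$, define $J\psi\in C^\infty(M)$ by
$$
(J\psi)(\exp_y(hv))=\eta(hv)\,\psi(v)\qquad(|v|<r_0/h),
$$
and $J\psi=0$ elsewhere.

Let $\Theta$ be the volume density of $g$ in normal coordinates at $y$, so that $\Theta(0)=1$. By compactness, $\log\Theta$ and its gradient are bounded on the ball of radius $r_0$, uniformly in $y$. In the coordinate $v$, the rescaled measure is $\Theta(hv)\,dv$. The formula for the Laplacian in geodesic polar coordinates says that, on radial functions,
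$$
-L=\Delta+h\,(\partial_r\log\Theta)(hv)\,\partial_r .
$$
Each derivative falling on $\eta(hv)$ also produces a factor $h$. So the error $E\psi:=LJ\psi+J\Delta\psi$ is pointwise $O\big(h(|\psi|+|\nabla\psi|)\big)$. Thus, for $1\le a\le\infty$,
$$
\|J\psi\|_a\lesssim\|\psi\|_{L^a(\mathbb R^n)},\qquad\|E\psi\|_a\lesssim h\,\|\psi\|_{W^{1,a}(\mathbb R^n)}.\tag{7}
$$

**Step 3: comparison.** Put $D_j=R_t^jk_y-J\psi_j$. The $s$-derivative of $e^{-(1-s)L}Jw_s$ is $e^{-(1-s)L}Ew_s$, and $Jw_s$ tends to the unit mass at $y$ as $s\to0$. Therefore
$$
D_0=-\int_0^1e^{-(1-s)L}Ew_s\,ds .
$$
For $s\le\frac12$, use $\|e^{-(1-s)L}\|_{1\to2}\lesssim1$ and $\|Ew_s\|_1\lesssim hs^{-1/2}$. For $s\ge\frac12$, use $\|e^{-(1-s)L}\|_{2\to2}\le1$ and $\|Ew_s\|_2\lesssim h$. This gives $\|D_0\|_2\lesssim h$.

For $j=1,2$ we have $(L-1-it)J\psi_j=J\psi_{j-1}+E\psi_j$. Hence
$$
D_j=R_t(D_{j-1}-E\psi_j).
$$
By (5) and (7), $\|E\psi_j\|_2\lesssim ht^{\frac12-j}$. Using first $\|R_t\|_{2\to2}\le1/t$ and then (4), we obtain
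$$
\|D_1\|_2\lesssim ht^{-3/2},\qquad\|D_2\|_p\lesssim t^{-1/2}\cdot ht^{-3/2}=ht^{-2}.
$$
Finally, (6) and (7) give
$$\|R_t^2k_y\|_p\le\|J\psi_2\|_p+\|D_2\|_p\lesssim t^{-7/8}+ht^{-2}.\qquad\blacksquare$$

**Proposition 2.** *For $p_c\le p\le q$, we have $\|R_h-G\|_{q'\to p}\lesssim1$.*

*Proof.* Since $K_t=R_te^{-L}R_t$, (4) gives $\|K_t\|_{p_c'\to p}\lesssim1/t$. Interpolate this with Lemma 1, giving the latter the weight $\theta=1-p_c/q\in(0,1]$. Then
$$
\int_h^1\|K_t\|_{q'\to p}\,dt\lesssim\int_h^1\Big(t^{\theta/8}+(h/t)^\theta\Big)\frac{dt}t\lesssim1 .
$$
From $R_h=R_1-i\int_h^1R_t^2\,dt$ we get
$$
R_h-G=m(L)-ie\int_h^1K_t\,dt,\qquad m(s)=\frac{1-e^{1-s}}{s-1-ih}+\frac{e^{1-s}}{s-1-i}-\frac1{s+1}.
$$
The first numerator vanishes at $s=1$, and the terms of order $1/s$ cancel at infinity. So $|m(s)|\lesssim(1+s)^{-2}$ for $s\ge0$. Thus $m(L)=GBG$ with $\|B\|_{2\to2}\lesssim1$. By (3), $\|G\|_{q'\to2}$ and $\|G\|_{2\to p}$ are bounded, since both exponent gaps are at most $1/n$. ∎

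## 4. Adding the potential

Put $U=h^2V$ and $U_1=U\,\mathbf 1_{\{|U|>h\}}$. Then
$$
|U-U_1|\le h,\qquad\|U_1\|_{n/2}=\|V\mathbf 1_{\{|V|>1/h\}}\|_{L^{n/2}}\to0\quad\text{as }h\to0.\tag{8}
$$
Call an exponent $b$ *admissible* if $q\le b<\infty$, or if $b=\infty$ and $V\in\mathcal K$. Under the hypotheses of the theorem, $q$ is admissible, and so is $p$ if $p\ge q$. Let $\kappa_b$ be the norm of the map $u\mapsto G(|U|u)$ on $L^b$. Give $H^1(M)$ the norm $\|(L+1)^{1/2}u\|_2$.

**Lemma 3.** *Let $b$ be admissible.*

*(i) $\kappa_b\to0$ as $h\to0$.*

*(ii) $\big\||U|^{1/2}u\big\|_2^2\le\kappa_q\|u\|_{H^1}^2$ for all $u\in H^1$.*

*(iii) If $h$ is small, $u\in H^1$ and $(L+U+1)u\in L^2$, then $\|u\|_b\le2\|G(L+U+1)u\|_b$.*

*Proof.* (i) If $b<\infty$, then $n\ge3$ and $\frac1a:=\frac1b+\frac2n<1$. Hölder's inequality and (3), including its endpoint case, give $\kappa_b\lesssim\|U_1\|_{n/2}+h\to0$.

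If $b=\infty$, then
$$\kappa_\infty\le\sup_x\int_Mh^{2-n}G(x,y)\,|V(y)|\,dy.$$
Fix $\delta\le\frac12$. By (2), $h^{2-n}G(x,y)\lesssim\omega(d_g(x,y))$ where $d_g<\delta$, and $h^{2-n}G(x,y)\to0$ uniformly where $d_g\ge\delta$. Let $h\to0$ and then $\delta\to0$, using $V\in L^1\cap\mathcal K$.

(ii) Let $W=\min(|U|,j)$. The operator $GW$ is compact, self-adjoint and nonnegative on $H^1$, with quadratic form $\|W^{1/2}u\|_2^2$. Its norm $\kappa$, if nonzero, is an eigenvalue: $\kappa\varphi=GW\varphi$ with $\varphi\ne0$. Then $\varphi\in L^q$ by (3), and $\kappa|\varphi|\le G(|U||\varphi|)$. Hence $\kappa\le\kappa_q$. Now let $j\to\infty$.

(iii) By (i) and (ii), for small $h$ the map $GU$ has norm at most $\frac12$ on both $H^1$ and $L^b$. Put $\varphi=G(L+U+1)u=u+GUu$. Then $u=\sum_{k\ge0}(-GU)^k\varphi$ in $H^1$. If $\varphi\in L^b$, the series also converges in $L^b$, and its sum has norm at most $2\|\varphi\|_b$. ∎

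By (i), (ii) and the KLMN theorem, $H_V$ is self-adjoint and bounded below, with
$$\operatorname{Dom}(H_V)=\{u\in H^1:-\Delta_gu+Vu\in L^2\}.$$

### Proof of (a)

It suffices to prove (1) for $\lambda\ge\lambda_0$, with $\lambda_0$ large. Indeed, if $1\le\lambda\le\lambda_0$, then $|s-(\lambda_0+i)^2|\lesssim|s-(\lambda+i)^2|$ for all real $s$. By the spectral theorem, the estimate at $\lambda_0$ then implies the estimate at $\lambda$. So we assume that $h$ is small.

Let $A=L+U=h^2H_V$, $z=(1+ih)^2$ and $f=(A-z)u$. Since $\operatorname{Im}z=2h$,
$$
\|u\|_2\le\frac{\|f\|_2}{2h},\tag{9}
$$
which is (1) for $p=2$. For $p\ge p_c$, (1) rescales to
$$
\|u\|_p\lesssim h^{-1/2}\|(A-z)u\|_2.\tag{10}
$$

**The exponent $q$.** Write the equation as
$$
(L-1-ih)u=f_1-U_1u,\qquad f_1=f+\big(z-1-ih-(U-U_1)\big)u .
$$
By (8) and (9), $\|f_1\|_2\le3\|f\|_2$. By Lemma 3(iii) and (3), $u\in L^q$. Hölder's inequality gives $\|U_1u\|_{q'}\le\|U_1\|_{n/2}\|u\|_q$. Applying $R_h$, we find
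$$
u=R_hf_1-(R_h-G)U_1u-GU_1u.\tag{11}
$$
By (4) and Proposition 2,
$$
\|u\|_q\le Ch^{-1/2}\|f\|_2+\big(C\|U_1\|_{n/2}+\kappa_q\big)\|u\|_q .
$$
The bracket tends to $0$ with $h$, by (8) and Lemma 3(i). Absorbing the last term proves (10) for $p=q$.

**Exponents below $q$.** We have $\|G\|_{q'\to p_c}\lesssim1$ by (3). So (11), (4) and Proposition 2 give
$$
\|u\|_{p_c}\lesssim h^{-1/2}\|f\|_2+\|U_1u\|_{q'}\lesssim h^{-1/2}\|f\|_2 .
$$
Thus (1) holds for the exponents $2$, $p_c$ and $q$. Between consecutive ones, $\sigma$ is affine in $1/p$. Hölder's inequality therefore gives (1) for $2\le p\le q$.

**Exponents above $q$.** If $p>q$ is in the range of (a), then (3) and its endpoint case bound $\|G\|_{2\to p}$ and $\|G\|_{q\to p}$. Since $(A+1)u=f+(1+z)u$, Lemma 3(iii) gives
$$
\|u\|_p\lesssim\|f\|_2+\|u\|_q\lesssim h^{-1/2}\|f\|_2 .\qquad\blacksquare
$$

### Proof of (b) and (c)

We first show that (1) holds for every $p$ in the theorem when $u=\mathbf 1_{[0,2\lambda]}(P_V)u$. This condition persists when $\lambda$ increases, so we may again assume that $h$ is small. By (a), we may also assume that $p>q$.

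Choose $q=b_0<b_1<\dots<b_n=p$ with equally spaced reciprocals. These exponents are admissible, and the gaps between their reciprocals are less than $2/n$. Apply Lemma 3(iii) and (3) a total of $n$ times, and then apply (10) with exponent $q$:
$$
\|u\|_p\lesssim\|(A+1)u\|_{b_{n-1}}\lesssim\dots\lesssim\|(A+1)^nu\|_q\lesssim h^{-1/2}\|(A+1)^n(A-z)u\|_2 .
$$
On the spectral subspace in question, $0\le A\le4$. So the last norm is at most $5^n\|(A-z)u\|_2$, and the claim follows.

For (b), apply the claim with $\lambda=\max(\mu,1)$ to functions in the range of $\mathbf 1_{[\mu,\mu+1]}(P_V)$. Here $[\mu,\mu+1]\subset[0,2\lambda]$, and $|\tau^2-(\lambda+i)^2|\lesssim\lambda$ for $\tau\in[\mu,\mu+1]$. This gives (b).

For (c), the claim bounds $\mathbf 1_{[0,2\lambda)}(P_V)u$ by the first term on the right. For the rest of $u$, put $\mu_k=2\lambda+k$ and $u_k=\mathbf 1_{[\mu_k,\mu_k+1)}(P_V)u$. By (b), the inequality $\sigma(p)\le\frac{n-1}2$ and Cauchy–Schwarz,
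$$
\sum_{k\ge0}\|u_k\|_{L^p}\lesssim\Big(\sum_{k\ge0}\mu_k^{\,n-1-2N}\Big)^{1/2}\Big(\sum_{k\ge0}\mu_k^{2N}\|u_k\|_{L^2}^2\Big)^{1/2}.
$$
Since $N>n/2$, the first factor is $O(\lambda^{\frac n2-N})$. The second is at most $\|(1+H_V)^{N/2}\mathbf 1_{[2\lambda,\infty)}(P_V)u\|_{L^2}$. This proves (c). ∎
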